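\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{rems*}{Remarks}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\mult}{mult}
\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\LL{\mathbb{L}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}

\begin{document}

\title[Spectrum, multiplicity and corank]{Spectrum, multiplicity and corank of an isolated hypersurface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hodge spectrum of an isolated hypersurface singularity does not determine its multiplicity in three or more variables. Arbitrarily many surface singularities of distinct multiplicities can even have the same motivic Milnor fibre. We also prove that the spectrum determines the corank if and only if there are at most three variables.
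\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $f:(\CC^n,0)\to(\CC,0)$ be a holomorphic germ with an isolated critical point and Milnor number $\mu$. The mixed Hodge structure on its vanishing cohomology \cite{Steenbrink77} selects a logarithm of each eigenvalue of the monodromy. The $\mu$ rational numbers so obtained form the \emph{spectrum} of $f$. Two germs in the same number of variables are called \emph{isospectral} if they have the same spectrum.

The first invariants one reads on the Taylor series of $f$ are its multiplicity $\mult f$ and its corank, that is, the corank of its Hessian matrix. O.~Zariski \cite{Zariski71} asked whether the former is determined by the embedded topology, and V.~I.~Arnold \cite[Problem 1975-14]{Arnold04} asked the same for the latter. We consider the Hodge-theoretic form of these questions: \emph{do isospectral germs have the same multiplicity, and the same corank?}

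Several facts point towards a positive answer. By a formula of N.~A'Campo \cite{ACampo75}, the multiplicity is the least $k>0$ for which the $k$th power of the monodromy has a nonzero Lefschetz number, unless the complement of the projectivized tangent cone has Euler characteristic zero. In the weighted homogeneous case the spectrum determines the weights. Moreover, both the spectrum and the multiplicity are constant in a family with constant Milnor number. This is due to A.~N.~Varchenko \cite{Varchenko82b} for the spectrum and to J.~Fern\'andez de Bobadilla and T.~Pe\l ka \cite{BP24} for the multiplicity; a positive answer would have derived the second theorem from the first. On the other hand, R.~Schrauwen, J.~Steenbrink and J.~Stevens \cite{SSS91} showed that the spectral pairs of a plane curve do not determine its topological type.

The questions of Zariski and Arnold have recently been answered in the negative. The preprint \cite{OpenAI1} constructs topologically equivalent germs of multiplicities $2$ and $3$ in a very large number of variables. These are weighted homogeneous, so they are not isospectral: their spectra agree only modulo $2$. The preprint \cite{OpenAI2} gives topologically equivalent germs of multiplicities $4$ and $5$ in $\CC^4$. We know only its statement, which concerns neither surfaces nor the corank. Should its germs be isospectral, the first example with distinct multiplicities in four variables would be due to it.

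We show that the answer for the multiplicity is negative already for surfaces. For instance,
$$
x^{10}+y^{10}+z^5+xyz^2\qquad\text{and}\qquad x^{10}+y^{10}+z^5+x^2y^2z
$$
are isospectral and have multiplicities $4$ and $5$. Every pair $m<m'\leq 2m-3$ occurs for surfaces. In $n$ variables the ratio $m'/m$ can approach $n-1$, whereas it never exceeds $n$.

Replacing the spectrum by a finer invariant of the Milnor fibre does not help. We construct, for each $k$, surface singularities of $k$ consecutive multiplicities which have the same motivic Milnor fibre, hence the same spectral pairs and the same real Seifert form.

These examples have a common origin. Take a plane curve $\varphi(W,z)$, substitute $xy$ for $W$, and add high powers to obtain an isolated critical point. The Hodge theory of the result sees the curve and its intersection number with the axis $W=0$. The multiplicity sees the order of $\varphi$ when $W$ is given weight two. One can move the axis so as to change the second number and not the first.

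The corank is not changed by this operation, and needs a different construction. We prove that the spectrum determines it when $n\leq3$, while
$$
xyz+zw^2+w^3+x^6+y^6+z^6\qquad\text{and}\qquad x^{12}+x^4y^2+y^6+z^2+w^2
$$
are isospectral, of coranks $4$ and $2$. This settles the question for the corank in every dimension. For the multiplicity, the case of plane curves is the only one that we leave open. None of our pairs is claimed to be topologically equivalent.

\medskip
Part I deals with the multiplicity. The explicit examples (theorem \ref{thmswap}) come from a bijection between lattice points. The motivic statement (theorem \ref{thmmotivic}) relies on the version of Steenbrink's conjecture proved by G.~Guibert, F.~Loeser and M.~Merle \cite{GLM06}, after M.~Saito \cite{Saito91}. Comparing singularities by adding a high power of a linear form is an idea that we take from \cite{SSS91}.

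Part II deals with the corank (theorem \ref{thmcorank}). It uses only \S\ref{secspectrum} of Part I.

\part{Isospectral germs with distinct multiplicities}

\section{The spectrum and the Newton boundary}\label{secspectrum}

We normalize the spectral numbers $\alpha_1\leq\dots\leq\alpha_\mu$ of $f$ so that they lie in $]0,n[$, and we put $\Sp_f(t)=\sum_jt^{\alpha_j}$. The following properties are classical.
\begin{enumerate}
\item[(S1)] The spectrum is symmetric under $\alpha\mapsto n-\alpha$, and the $e^{2\pi i\alpha_j}$ are the eigenvalues of the monodromy \cite{Steenbrink77}.
\item[(S2)] If $f$ and $g$ depend on disjoint sets of variables, then $\Sp_{f+g}=\Sp_f\cdot\Sp_g$ \cite{Varchenko82a,SS85}. Moreover $\Sp_{x^d}=\sum_{j=1}^{d-1}t^{j/d}$.
\item[(S3)] If $m=\mult f$, then $1/m\leq\alpha_1\leq n/m$. The lower bound holds because $\min(\alpha_1,1)$ is the log canonical threshold \cite[\S\S8, 9]{Kollar97}. For the upper bound, see \cite[Theorem E]{MP20}.
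\item[(S4)] For $0<k<\mult f$, the Lefschetz number of the $k$th power of the monodromy vanishes \cite{ACampo75}. In other words, $\sum_je^{2\pi ik\alpha_j}=(-1)^n$.
\end{enumerate}

\subsection*{The Newton function}
Assume that $f$ has order at least $2$ and is \emph{convenient}, that is, contains a pure power of each variable. Each compact facet of its Newton polyhedron has an equation $L=1$, where $L$ is a linear form with positive coefficients. The \emph{Newton function} $\nu_f:\RR_{\geq0}^n\to\RR_{\geq0}$ is the minimum of these forms. Its restriction to a coordinate subspace is the Newton function of the restriction of $f$.

The germ $f$ is \emph{nondegenerate} if, for each compact face, the sum of the terms of $f$ lying on that face has no critical point in $(\CC^*)^n$. This holds whenever the exponents of $f$ lying on each compact facet are linearly independent, and we shall only need this case. A convenient nondegenerate germ has an isolated critical point \cite{Kouchnirenko76}. Its spectrum is given by the formula
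\begin{equation}\label{eqnsteenbrink}
\Sp_f(t)=\sum_{J\subset\{1,\dots,n\}}(-1)^{n-|J|}(1-t)^{|J|}\sum_{v\in\NN^J}t^{\nu_f(v)},
\end{equation}
conjectured in \cite{Steenbrink77} and proved in \cite{Saito88,VK85}.

For $I\subset\{1,\dots,n\}$, let $Z_I$ be the sum of $t^{\nu_f(v)}$ over the $v\in\NN^n$ whose support is exactly $I$. In particular $Z_\emptyset=1$.

\begin{lemma}\label{lemnewton}
Let $f$ be convenient and nondegenerate.
\begin{enumerate}
\item We have $\Sp_f(t)=\sum_I(1-t)^{|I|}(-t)^{n-|I|}Z_I$.
\item The spectral numbers $\leq1$ are, with their multiplicities, the values $\nu_f(v)\leq 1$ for $v\in\ZZ_{>0}^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $Z_I$ in \eqref{eqnsteenbrink} is
$$
\sum_{J\supset I}(-1)^{n-|J|}(1-t)^{|J|}=(1-t)^{|I|}\bigl((1-t)-1\bigr)^{n-|I|},
$$
which gives (1). Assertion (2) is clear from (S2) if $n=1$. If $n\geq2$, the terms of (1) with $|I|<n$ contain only exponents $>1$, and so does $((1-t)^n-1)Z_{\{1,\dots,n\}}$.
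\end{proof}

\section{Exchanging two exponents}\label{secswap}

Fix integers $e\geq2$ and $p\geq 3$. For integers $a,b\geq1$ with $a+b<p$, consider the polynomial in $e+1$ variables
$$
f_{a,b}=z^p+x_1^{ep}+\dots+x_e^{ep}+(x_1\cdots x_e)^az^b.
$$
Its multiplicity is $\min(p,\,ea+b)$.

\begin{theorem}\label{thmswap}
The polynomials $f_{a,b}$ and $f_{b,a}$ have an isolated critical point at the origin, and they are isospectral.
\end{theorem}

\begin{corollary}\label{corpairs}
Let $n\geq3$.
\begin{enumerate}
\item Let $m,m'$ be positive integers such that $m<m'\leq e(m-e)+1$ for some integer $e$ with $2\leq e\leq n-1$. Then there exist isospectral germs in $n$ variables of multiplicities $m$ and $m'$. This applies in particular whenever $4\leq m<m'\leq2m-3$.
\item The supremum of $\mult g/\mult f$, over all isospectral pairs $(f,g)$ in $n$ variables, lies between $n-1$ and $n$.
\end{enumerate}
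\end{corollary}

\begin{proof}[Proof of theorem \ref{thmswap}]
We write exponents as $v=(v_0,v_1,\dots,v_e)$, where $v_0$ is the exponent of $z$. Let $q=(b,a,\dots,a)$ be the exponent of the mixed monomial, and put
$$
\omega(v)=\frac{v_0}{p}+\frac{v_1+\dots+v_e}{ep},\qquad \kappa=1-\omega(q)=1-\frac{a+b}{p}>0.
$$
For $0\leq j\leq e$, consider the linear form $L_j(v)=\omega(v)+\kappa v_j/q_j$. It has positive coefficients. It is equal to $1$ at $q$ and at the exponents of all the pure powers except the $j$th one, where it is $>1$. It therefore defines a compact facet, which carries exactly $e+1$ exponents of $f_{a,b}$, and these are linearly independent.

The cone over this facet is the set of $v\in\RR_{\geq0}^{e+1}$ for which $v_j/q_j=\min_iv_i/q_i$. These cones cover the orthant, so there is no other compact facet. Hence $f_{a,b}$ is convenient and nondegenerate, with Newton function
\begin{equation}\label{eqnnu}
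\nu_{a,b}(v)=\omega(v)+\kappa\min\Bigl(\frac{r(v)}a,\frac{v_0}b\Bigr),\qquad r(v)=\min(v_1,\dots,v_e).
\end{equation}
Neither $\omega$ nor $\kappa$ changes when $a$ and $b$ are exchanged.

If some coordinate of $v$ vanishes, then $\nu_{a,b}(v)=\omega(v)=\nu_{b,a}(v)$. Thus $f_{a,b}$ and $f_{b,a}$ have the same series $Z_I$ for every proper subset $I$. For $v\in\ZZ_{>0}^{e+1}$, put
$$
\sigma(v)=\bigl(r(v),\;v_1+v_0-r(v),\;\dots,\;v_e+v_0-r(v)\bigr).
$$
We have $\sigma(v)_0=r(v)$ and $r(\sigma(v))=v_0$, so $\sigma$ is an involution of $\ZZ_{>0}^{e+1}$. It preserves $\omega$. By \eqref{eqnnu} we get $\nu_{b,a}(\sigma(v))=\nu_{a,b}(v)$. The series $Z_{\{0,\dots,e\}}$ therefore agree as well, and lemma \ref{lemnewton} gives the result.
\end{proof}

\begin{proof}[Proof of corollary \ref{corpairs}]
(1) Take $b=m-e$ and $p=m'$. The assumption gives $m\leq eb$, so $b\geq1$, and we have $p>e+b>1+b$. Then
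$$
\mult f_{1,b}=\min(m',m)=m,\qquad \mult f_{b,1}=\min(m',eb+1)=m'.
$$
Add to both polynomials the $p$th powers of $n-1-e$ new variables. This does not change the multiplicities, and the sums are isospectral by (S2).

(2) For the lower bound, take $e=n-1$ and $m'=e(m-e)+1$, and let $m\to\infty$. For the upper bound, (S3) gives $1/\mult f\leq\alpha_1\leq n/\mult g$.
\end{proof}

\begin{rem*}
The first pair of the introduction corresponds to $e=2$, $p=5$ and $(a,b)=(1,2)$. Kouchnirenko's formula gives $\mu=300-200+25-1=124$ for both germs. The complement of the projectivized tangent cone $xyz^2=0$ is a torus, which is why the Lefschetz numbers do not detect the multiplicity $4$.
\end{rem*}

\section{Surfaces with the same motivic Milnor fibre}\label{secmotivic}

We denote by $\cS_{f,0}$ the motivic Milnor fibre of J.~Denef and F.~Loeser \cite{DL98,DL01}.

\begin{theorem}\label{thmmotivic}
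Let $k\geq2$, and let $m_0,m_1,\dots,m_k$ be positive integers such that $m_i>m_0$ for $i\geq 1$ and $\sum_{i=1}^k(m_i-m_0)\leq m_0$. There exist polynomials $f_1,\dots,f_k\in\ZZ[x,y,z]$, each with an isolated critical point at the origin, such that
$$
\mult f_i=m_i\quad\text{for all }i,\qquad \cS_{f_1,0}=\dots=\cS_{f_k,0}.
$$
\end{theorem}

\begin{corollary}
For each $k\geq2$, there exist $k$ isolated surface singularities in $\CC^3$ whose multiplicities are $k$ consecutive integers, and which have the same spectral pairs and isomorphic real Seifert forms.
\end{corollary}

\begin{proof}
Take $m_0=k(k+1)/2$ and $m_i=m_0+i$. The Hodge realization of $\cS_{f,0}$ is the alternating sum of the cohomology groups of the Milnor fibre, with their mixed Hodge structure and the semisimple part of the monodromy \cite[Theorem 4.2.1]{DL98}. For an isolated critical point the reduced cohomology sits in a single degree, so this sum determines the spectral pairs. These determine the real Seifert form \cite{Nemethi95}.
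\end{proof}

\begin{rem*}
The motivic zeta function does determine the multiplicity, which is its order as a power series. This information is therefore lost in the limit that defines $\cS_{f,0}$.
\end{rem*}

\subsection*{Motivic nearby cycles}
For a complex variety $Z$, let $\cM_Z$ be the Grothendieck group of varieties over $Z$, with the class $\LL$ of the affine line inverted. Let $\cM_Z^{\hat\mu}$ be its analogue for varieties with a good action of the roots of unity. A regular function $\varphi$ on a smooth variety $Y$ has a class of nearby cycles $\cS_\varphi\in\cM^{\hat\mu}_{\varphi^{-1}(0)}$, and $\cS_{\varphi,0}$ is its fibre at a point $0\in\varphi^{-1}(0)$. We shall use three properties.
\begin{enumerate}
\item[(M1)] The formation of $\cS_\varphi$ commutes with smooth pull-back. If $\varphi$ is a submersion, then $\cS_\varphi=[\varphi^{-1}(0)]$. If $Y$ is a curve and $\varphi$ has order $p$ at $0$, then $\cS_{\varphi,0}$ is the class $[\mu_p]$ of the $p$th roots of unity. All this follows from the expression of $\cS_\varphi$ on an embedded resolution \cite[\S3.5]{DL01}.
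\item[(M2)] There is an $\cM_{\mathrm{pt}}$-linear map $\cM_Y\to\cM^{\hat\mu}_{\varphi^{-1}(0)}$ which sends the class of any proper morphism $\pi:Z\to Y$, with $Z$ smooth, to $\pi_!\cS_{\varphi\circ\pi}$ (\cite{Bittner05}, \cite[Theorem 3.9]{GLM06}).
\item[(M3)] Let $f$ and $\ell$ be regular functions on a smooth variety $X$, both vanishing at a point $0$. For $N$ large enough we have \cite[Theorem 5.7]{GLM06}
$$
\cS_{f,0}-\cS_{f+\ell^N,0}=\Psi_\Sigma\Bigl(\cS_{\ell^N,0}\bigl(\cS_f-[f^{-1}(0)]\bigr)\Bigr).
$$
Here $\Psi_\Sigma$ is a convolution operator which does not depend on $f$, and $\cS_{\ell^N,0}$ is the fibre at $0$ of the equivariant version of the map in (M2). The latter is local near $0$ and kills the classes supported on $\ell=0$.
\end{enumerate}
We retain from (M3) that the left-hand side depends on $f$ only through the class $\cS_f-[f^{-1}(0)]$ over $U\smallsetminus\{\ell=0\}$, where $U$ is any Zariski neighbourhood of $0$ in $X$.

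\subsection*{Substituting a product for a coordinate}
Let $\varphi\in\CC[W,z]$ vanish at the origin and have an isolated critical point there. Assume that $\varphi_0(z)=\varphi(0,z)$ has finite order $p$. We put
$$
f=\varphi(xy,z),\qquad \ell=x+y,
$$
and we denote by $\Gamma\subset\CC^3$ the union of the $x$-axis and the $y$-axis.

\begin{proposition}\label{propsubst}
With this notation, the following properties hold.
\begin{enumerate}
\item $\cS_{f,0}=(1-\LL)\,\cS_{\varphi,0}+\LL\,[\mu_p]$.
\item There is a Zariski neighbourhood $X$ of $\Gamma$ such that, over $X\smallsetminus\{0\}$,
$$
\cS_f-[f^{-1}(0)]=(\cS_{\varphi,0}-1)\times[\Gamma\smallsetminus\{0\}].
$$
\item For $N$ large enough, $f+\ell^N$ has an isolated critical point at the origin.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a Zariski neighbourhood $Y$ of $0$ in $\CC^2$, and put $Y_0=Y\cap\{W=0\}$. We may assume that the origin is the only critical point of $\varphi$ on $\varphi^{-1}(0)\cap Y$ and the only zero of $\varphi_0$ on $Y_0$. Let $X\subset \CC^3$ be the inverse image of $Y$ by $(x,y,z)\mapsto(xy,z)$.

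(1) Consider the family of conics
$$
\overline X=\{\xi\eta=W\zeta^2\}\subset\PP^2\times Y
$$
and its projection $\pi:\overline X\to Y$, which is proper. The chart $\zeta=1$ is $X$, and $\varphi\circ\pi=f$ there. Each of the charts $\xi=1$ and $\eta=1$ is isomorphic over $Y$ to $Y\times\AA^1$, with $\zeta$ as the last coordinate. In particular $\overline X$ is smooth.

The fibre $\pi^{-1}(0)$ is the disjoint union of the origin of $X$ and of the lines $\{0\}\times\AA^1$ of these two charts. By (M1), the fibre at $0$ of $\pi_!\cS_{\varphi\circ\pi}$ is therefore $\cS_{f,0}+2\LL\,\cS_{\varphi,0}$.

On the other hand, $\overline X\smallsetminus X$ consists of two sections of $\pi$. The variety $X$ is a product with fibre $\CC^*$ over $Y\smallsetminus Y_0$, and with fibre $\{xy=0\}$ over $Y_0$. Hence
$$
[\overline X]=(\LL+1)[Y]+\LL[Y_0]\qquad\text{in }\cM_Y.
$$
Applying (M2) and taking the fibre at $0$, we obtain
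$$
\cS_{f,0}+2\LL\,\cS_{\varphi,0}=(\LL+1)\,\cS_{\varphi,0}+\LL\,\cS_{\varphi_0,0}.
$$
Since $\cS_{\varphi_0,0}=[\mu_p]$, this is (1).

(2) The map $\pi:X\to Y$ is smooth outside the line $x=y=0$, and this line meets $f^{-1}(0)\cap X$ only at the origin. The class $\cS_\varphi-[\varphi^{-1}(0)]$ is supported at $0\in Y$, and $\pi^{-1}(0)\cap X=\Gamma$. The assertion follows from (M1).

(3) The critical points of $f+\ell^N$ are given by
$$
y\varphi_W+N\ell^{N-1}=x\varphi_W+N\ell^{N-1}=\varphi_z=0,
$$
where the derivatives of $\varphi$ are evaluated at $(xy,z)$. Suppose that these equations hold along an irreducible curve germ $\gamma$ through the origin.

If $\varphi_W$ vanishes along $\gamma$, then $xy=z=0$ and $x+y=0$ along $\gamma$, which is impossible. Hence $x=y$ along $\gamma$, and $\gamma$ is one of the finitely many branches of the curve $\{x=y,\ \varphi_z(x^2,z)=0\}$. None of these branches lies in $x=0$, because $\varphi_0$ is not constant. Comparing orders of vanishing, we see that on each of them the equation $x\varphi_W(x^2,z)=-N(2x)^{N-1}$ holds for at most one value of $N$.
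\end{proof}

\begin{proof}[Proof of theorem \ref{thmmotivic}]
Put $a_i=m_i-m_0$ for $1\leq i\leq k$, and $a_0=m_0-\sum_{i\geq1}a_i$. Consider the polynomial
$$
\varphi(u,z)=\prod_{j=1}^{a_0}(u+jz)\cdot\prod_{i=1}^k\prod_{j=1}^{a_i}(u-iz-jz^2),
$$
where $i$ is an integer index. It is a product of $m_0\geq2$ distinct smooth branches, so it has an isolated critical point at the origin. Fix an integer $p>\max_im_i$ and put
$$
d_i=p+2-m_i\geq3,\qquad W_i=u-iz-z^2-z^{d_i}.
$$
Each pair $(W_i,z)$ is a system of polynomial coordinates on $\CC^2$. Let $\varphi_i\in\ZZ[W,z]$ be the expression of $\varphi$ in these coordinates.

The $a_i$ factors $u-iz-jz^2$ become
$$
W+(1-j)z^2+z^{d_i}\qquad(1\leq j\leq a_i).
$$
Each of the $m_0-a_i$ other factors contains $z$ with a nonzero coefficient. Substituting $xy$ for $W$ gives
$$
\mult\varphi_i(xy,z)=2a_i+(m_0-a_i)=m_i.
$$
Setting $W=0$ shows that the order of $\varphi_i(0,z)$ is
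$$
d_i+2(a_i-1)+(m_0-a_i)=d_i+m_i-2=p.
$$
Moreover $\cS_{\varphi_i,0}=\cS_{\varphi,0}$ for all $i$, since $\varphi_i$ differs from $\varphi$ by an automorphism of $(\CC^2,0)$.

Put $g_i=\varphi_i(xy,z)$. By proposition \ref{propsubst}(1), the class $\cS_{g_i,0}$ does not depend on $i$. By proposition \ref{propsubst}(2), the classes $\cS_{g_i}-[g_i^{-1}(0)]$ coincide over a punctured Zariski neighbourhood of the origin. According to (M3), for $N$ large enough the polynomials
$$
f_i=\varphi_i(xy,z)+(x+y)^N
$$
thus have the same motivic Milnor fibre. They have an isolated critical point by proposition \ref{propsubst}(3), and $\mult f_i=m_i$ as soon as $N>m_i$.
\end{proof}

\part{Isospectral germs with distinct coranks}

\section{What the spectrum says about the corank}\label{seccorank}

\begin{theorem}\label{thmcorank}\mbox{}
\begin{enumerate}
\item Let $c\leq c'$ be the coranks of two isospectral germs. Then $c\equiv c'\bmod2$, and either $c=c'=0$ or $c'<3c$.
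\item Let $c\equiv c'\bmod 2$ and $2\leq c\leq c'\leq\min(2c,n)$. There exist isospectral germs in $n$ variables of coranks $c$ and $c'$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The spectrum determines the corank of germs in $n$ variables if and only if $n\leq3$. For every $n\geq4$, there exist isospectral germs of multiplicities $2$ and $3$.
\end{corollary}

\begin{proof}
By (1), an isospectral pair with $c<c'$ has $c\geq2$ and $c'\geq4$. For $n\geq4$, apply (2) with $c=n-2$ and $c'=n$. The germ of corank $n$ constructed below contains the monomial $xyz$, so it has multiplicity $3$.
\end{proof}

The congruence in (1) is obtained from the same Lefschetz number that J.~E.~Sampaio \cite{Sampaio26} uses to show that the parity of the corank is a topological invariant. Assertion (2) will be proved in \S\ref{secfour}.

\begin{proof}[Proof of theorem \ref{thmcorank}(1)]
A germ has corank $0$ if and only if $\mu=1$, so we may assume that both coranks are positive. By the splitting lemma, a germ $f$ of corank $c\geq1$ is the sum of $n-c$ squares and of a germ $g$ in $c$ other variables, with $\mult g\geq3$. By (S2) we have $\Sp_f=t^{(n-c)/2}\Sp_g$.

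Applying (S4) to $g$ with $k=2$, we get $\sum_je^{4\pi i\alpha_j(f)}=(-1)^c$. Hence the spectrum determines the parity of $c$. By (S1),
$$
\alpha_\mu(f)-\alpha_1(f)=c-2\alpha_1(g),
$$
and by (S3) this number lies in $[c/3,c[$. For an isospectral pair it follows that $c'/3<c$.
\end{proof}

\section{An example in four variables}\label{secfour}

Put
$$
F=xyz+zw^2+w^3+x^6+y^6+z^6,\qquad h=x^{12}+x^4y^2+y^6,
$$
and $G=h+z^2+w^2$. The coranks of $F$ and $G$ are $4$ and $2$ respectively.

\begin{proposition}\label{propfour}
The polynomials $F$ and $G$ have an isolated critical point at the origin, with $\mu=31$, and they are isospectral.
\end{proposition}

The monomial $xyz$ reduces the computation to plane curves, by means of the following lemma.

\begin{lemma}\label{lemsum}
Let $P(x,y,z,w)$ be convenient and nondegenerate, and assume that $(1,1,1,0)$ lies on every compact facet of its Newton polyhedron. Let $P_x,P_y,P_z$ be the restrictions of $P$ to the coordinate planes $(x,w)$, $(y,w)$, $(z,w)$, and let $P_\emptyset$ be its restriction to the $w$-axis. Then
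$$
\Sp_P=t\,\bigl(\Sp_{P_x}+\Sp_{P_y}+\Sp_{P_z}+(1+t)\Sp_{P_\emptyset}\bigr).
$$
\end{lemma}

\begin{proof}
The four restrictions are convenient and nondegenerate. For $S\subset\{x,y,z\}$, put $R_S=(1-t)Z_{S\cup\{w\}}-tZ_S$. Lemma \ref{lemnewton}(1) gives
\begin{gather*}
\Sp_P=\sum_S(1-t)^{|S|}(-t)^{3-|S|}R_S,\\
\Sp_{P_\emptyset}=R_\emptyset,\qquad\Sp_{P_x}=(1-t)R_{\{x\}}-tR_\emptyset,
\end{gather*}
and similar formulas for $P_y$ and $P_z$.

By assumption, $\nu_P(v+(1,1,1,0))=\nu_P(v)+1$ for every $v\in\NN^4$. A point of $\NN^4$ whose first three coordinates are positive can be written in a unique way as $r(1,1,1,0)+v$, where $r\geq1$ and one of the first three coordinates of $v\in\NN^4$ vanishes. Hence
$$
R_{\{x,y,z\}}=\frac t{1-t}\sum_{|S|\leq2}R_S.
$$
After this substitution, the coefficient of $R_S$ in $\Sp_P$ is
$$
t(1-t)^2+(1-t)^{|S|}(-t)^{3-|S|}=
\begin{cases}
0&\text{if }|S|=2,\\
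t(1-t)&\text{if }|S|=1,\\
t(1-2t)&\text{if }S=\emptyset.
\end{cases}
$$
We conclude that
$$
\Sp_P=t\,(\Sp_{P_x}+\Sp_{P_y}+\Sp_{P_z})+\bigl(3t^2+t(1-2t)\bigr)R_\emptyset,
$$
which is the desired formula.
\end{proof}

\begin{proof}[Proof of proposition \ref{propfour}]
We first determine the Newton boundary of $F$. Denote by $(a,b,c,d)$ weights for $(x,y,z,w)$. The compact facets correspond to the vertices of the polyhedron
$$
a,b,c\geq\tfrac16,\qquad d\geq\tfrac13,\qquad c+2d\geq1,\qquad a+b+c\geq1.
$$
At a vertex, four independent inequalities are equalities. The last inequality must be among them. Otherwise we would have $a=b=1/6$, and either $c=1/6$ or $c=1-2d\leq1/3$, so that $a+b+c<1$.

It follows that $a=1/6$ or $b=1/6$. If both equalities hold, then $(c,d)=(2/3,1/3)$. If only one holds, then $(c,d)$ is $(1/3,1/3)$ or $(1/6,5/12)$. Up to the exchange of $x$ and $y$, the facets are thus as follows.
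$$
\begin{array}{c|c}
(a,b,c,d)&\text{monomials of $F$ on the facet}\\ \hline
(1/6,\,1/6,\,2/3,\,1/3)&xyz,\ x^6,\ y^6,\ w^3\\
(1/6,\,1/2,\,1/3,\,1/3)&xyz,\ x^6,\ zw^2,\ w^3\\
(1/6,\,2/3,\,1/6,\,5/12)&xyz,\ x^6,\ zw^2,\ z^6
\end{array}
$$
On each facet the four exponents are linearly independent. So $F$ is nondegenerate, and lemma \ref{lemsum} gives
\begin{equation}\label{eqnF}
t^{-1}\Sp_F=2\Sp_{x^6+w^3}+\Sp_{z^6+zw^2+w^3}+(1+t)(t^{1/3}+t^{2/3}).
\end{equation}

By (S2) we have $t^{-1}\Sp_G=\Sp_h$. Both $\Sp_h$ and the right-hand side of \eqref{eqnF} are symmetric under $\alpha\mapsto2-\alpha$, so it is enough to compare their terms of exponent $\leq1$.

The curves $x^6+w^3$, $z^6+zw^2+w^3$ and $h$ are convenient and nondegenerate. Their Newton functions, multiplied by $12$, are respectively
$$
2i+4j,\qquad\min(2i+5j,\,4i+4j),\qquad\min(i+4j,\,2i+2j).
$$
Put $s=t^{1/12}$. By lemma \ref{lemnewton}(2), we have to list the values $\leq12$ of these functions for $i,j\geq1$. For $h$ they are
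$$
4,6,7,8,9,10,11,12;\qquad 6,8,10,12;\qquad 8,10,12;\qquad 10,12;\qquad12
$$
for $j=1,\dots,5$. The terms of exponent $\leq1$ are therefore the following.
$$
\begin{array}{c|l}
\Sp_{x^6+w^3}&s^6+s^8+2s^{10}+2s^{12}\\
\Sp_{z^6+zw^2+w^3}&s^7+s^9+s^{11}+s^{12}\\
(1+t)(t^{1/3}+t^{2/3})&s^4+s^8\\ \hline
\Sp_h&s^4+2s^6+s^7+3s^8+s^9+4s^{10}+s^{11}+5s^{12}
\end{array}
$$
The last line is the sum of twice the first, the second and the third. Hence $\Sp_F=\Sp_G$, and $\mu=2\cdot13+5=31$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmcorank}(2)]
Put $k=(c'-c)/2$, so that $2k\leq c$. In disjoint sets of variables, form the sum of $k$ copies of $F$, of $c-2k$ cubes and of $n-c'$ squares. It has $n$ variables and corank $c+2k=c'$. Replacing each copy of $F$ by $G$ gives a germ of corank $c$. The two germs are isospectral, by (S2) and proposition \ref{propfour}.
\end{proof}

\begin{rems*}\mbox{}
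\begin{enumerate}
\item Replacing the copies of $F$ one at a time shows that a single spectrum occurs with each of the coranks $c,c+2,\dots,c'$.
\item We do not know which pairs with $2c<c'<3c$ occur, the first one being $(3,7)$. Nor do we know the exact value of the supremum in corollary \ref{corpairs}(2).
\end{enumerate}
\end{rems*}

\begin{thebibliography}{99}

\bibitem{ACampo75}
N.~A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975), 233--248.

\bibitem{Arnold04}
V.~I.~Arnold, \emph{Arnold's problems}, Springer, Berlin, and PHASIS, Moscow, 2004.

\bibitem{Bittner05}
F.~Bittner, \emph{On motivic zeta functions and the motivic nearby fiber}, Math. Z. \textbf{249} (2005), 63--83.

\bibitem{DL98}
J.~Denef and F.~Loeser, \emph{Motivic Igusa zeta functions}, J. Algebraic Geom. \textbf{7} (1998), 505--537.

\bibitem{DL01}
J.~Denef and F.~Loeser, \emph{Geometry on arc spaces of algebraic varieties}, European Congress of Mathematics, Vol.~I (Barcelona, 2000), Progr. Math., vol.~201, Birkh\"auser, 2001, 327--348.

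\bibitem{BP24}
J.~Fern\'andez de Bobadilla and T.~Pe\l ka, \emph{Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families}, Ann. of Math. \textbf{200} (2024), 153--299.

\bibitem{GLM06}
G.~Guibert, F.~Loeser and M.~Merle, \emph{Iterated vanishing cycles, convolution, and a motivic analogue of a conjecture of Steenbrink}, Duke Math. J. \textbf{132} (2006), 409--457.

\bibitem{Kollar97}
J.~Koll\'ar, \emph{Singularities of pairs}, Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math., vol.~62, Part~1, Amer. Math. Soc., 1997, 221--287.

\bibitem{Kouchnirenko76}
A.~G.~Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

\bibitem{MP20}
M.~Musta\c t\u a and M.~Popa, \emph{Hodge ideals for $\mathbb Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020), e19.

\bibitem{Nemethi95}
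A.~N\'emethi, \emph{The real Seifert form and the spectral pairs of isolated hypersurface singularities}, Compositio Math. \textbf{98} (1995), 23--41.

\bibitem{OpenAI1}
OpenAI, \emph{Ambiently homeomorphic isolated hypersurfaces of multiplicities two and three}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{OpenAI2}
OpenAI, \emph{Ambiently homeomorphic isolated hypersurface germs in $\mathbb C^4$ with multiplicities four and five}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Saito88}
M.~Saito, \emph{Exponents and Newton polyhedra of isolated hypersurface singularities}, Math. Ann. \textbf{281} (1988), 411--417.

\bibitem{Saito91}
M.~Saito, \emph{On Steenbrink's conjecture}, Math. Ann. \textbf{289} (1991), 703--716.

\bibitem{Sampaio26}
J.~E.~Sampaio, \emph{On the Arnold corank, the Zariski multiplicity, and the tangent Milnor fiber problems}, preprint, 2026, arXiv:2610.19357.

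\bibitem{SS85}
J.~Scherk and J.~H.~M.~Steenbrink, \emph{On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. \textbf{271} (1985), 641--665.

\bibitem{SSS91}
R.~Schrauwen, J.~Steenbrink and J.~Stevens, \emph{Spectral pairs and the topology of curve singularities}, Complex geometry and Lie theory (Sundance, 1989), Proc. Sympos. Pure Math., vol.~53, Amer. Math. Soc., 1991, 305--328.

\bibitem{Steenbrink77}
J.~H.~M.~Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

\bibitem{Varchenko82a}
A.~N.~Varchenko, \emph{Asymptotic Hodge structure in the vanishing cohomology}, Math. USSR Izv. \textbf{18} (1982), 469--512.

\bibitem{Varchenko82b}
A.~N.~Varchenko, \emph{The complex exponent of a singularity does not change along strata $\mu=\mathrm{const}$}, Funct. Anal. Appl. \textbf{16} (1982), 1--9.

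\bibitem{VK85}
A.~N.~Varchenko and A.~G.~Khovanskii, \emph{Asymptotics of integrals over vanishing cycles and the Newton polyhedron}, Soviet Math. Dokl. \textbf{32} (1985), 122--127.

\bibitem{Zariski71}
O.~Zariski, \emph{Some open questions in the theory of singularities}, Bull. Amer. Math. Soc. \textbf{77} (1971), 481--491.

\end{thebibliography}

\end{document}
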